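\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rrd{\mathbb{R}^d}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}

\begin{document}

\title[A short proof of a nonlocal eigenvalue formula]
{A short proof of the formula for the first eigenvalue of nonlocal
diffusion problems in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Ignat, Rossi and San Antol\'in on
the nonlocal diffusion operator with kernel
$K(x,y)=\psi(y-Ax)+\psi(x-Ay)$, where $A$ is an invertible matrix. The
theorem says that the first eigenvalue in $\rrd$ equals
$2(1-|\det A|^{-1/2})^2\int\psi$ and is the limit of the first Dirichlet
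eigenvalues of expanding balls. The earlier proofs put $A$ in Jordan form
and build different test functions for the different kinds of blocks. We
replace that analysis by one telescoping sum, which works for every $A$.
The same argument gives the formula in $L^p$, $1\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sect.intro}

If the individuals of a population jump between the points $x$ and $y$ at
a symmetric rate $K(x,y)\ge0$, then their density evolves according to
\begin{equation}\label{evolution}
u_t(x,t)=\int_{\rrd}K(x,y)\big(u(y,t)-u(x,t)\big)\,dy.
\end{equation}
We refer to the book \cite{AMRT} for the theory of such equations. The
decay of solutions is governed by the energy
\[
\E(u)=\int_{\rrd}\int_{\rrd}K(x,y)\big(u(x)-u(y)\big)^2\,dx\,dy
\]
and by the first eigenvalue, which for an open set $\Omega\subseteq\rrd$
is defined by
\begin{equation}\label{lambda}
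\lambda_1(\Omega)=\inf\Big\{\frac{\E(u)}{\|u\|^2}\ :\
u\in L^2(\rrd)\setminus\{0\},\ u=0\text{ outside }\Omega\Big\}.
\end{equation}
Throughout, $\|\cdot\|$ is the norm of $L^2(\rrd)$ and $B_R$ is the open
ball of radius $R$ about the origin.

For convolution kernels one has $\lambda_1(\rrd)=0$; see \cite{CCR} for
the decay of solutions and \cite{GMR} for the Dirichlet eigenvalue in
large domains. Other kernels can produce exponential decay, as an example
in \cite{IR} shows. This led Ignat, Rossi and San Antol\'in \cite{IRS} to
study the family
\begin{equation}\label{kernel}
K(x,y)=\psi(y-a(x))+\psi(x-a(y)),
\end{equation}
where $a$ is a diffeomorphism of $\rrd$ and $\psi\ge0$ is a bounded
measurable function supported in the unit ball. We keep these assumptions
in the whole paper.

The three theorems below are due to them, and our contribution concerns
only the proofs. The first two hold for general diffeomorphisms.

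\begin{theorem}[{\cite[Theorem 1.1]{IRS}}]\label{thm.limit}
If $\Omega$ is a bounded domain containing the origin, then
$\lambda_1(R\Omega)\to\lambda_1(\rrd)$ as $R\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{IRS}}]\label{thm.lower}
Let $m$ and $M$ be the infimum and the supremum over $\rrd$ of the
Jacobian $|J_{a^{-1}}|$. Then
\[
\lambda_1(\rrd)\ge2(1-M^{1/2})^2\int_{\rrd}\psi\quad\text{if }M<1,
\qquad
\lambda_1(\rrd)\ge2(m^{1/2}-1)^2\int_{\rrd}\psi\quad\text{if }m>1.
\]
\end{theorem}

The main result of \cite{IRS}, and the subject of this note, is the exact
value in the linear case.

\begin{theorem}[{\cite[Theorem 1.4]{IRS}}]\label{thm.main}
Let $a(x)=Ax$, where $A$ is any invertible real $d\times d$ matrix. Then
\[
\lambda_1(\rrd)=\lim_{R\to\infty}\lambda_1(B_R)
=2\big(1-|\det A|^{-1/2}\big)^2\int_{\rrd}\psi(z)\,dz.
\]
\end{theorem}

The difficulty lies in the upper bound, which calls for functions that
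are almost fixed by the isometry $U\phi(x)=|\det A|^{1/2}\phi(Ax)$. In
\cite{IRS} they come from the real Jordan form of $A$. Expansive blocks,
contractive blocks, and real and complex blocks with eigenvalues of
modulus one are treated separately, and the results are assembled by a
tensor product and a change of basis. The only other proof we know of is
the extension to $L^p$ by Ignat, Pinasco, Rossi and San Antol\'in
\cite{IPRS}, which follows the same plan. In both papers the case
analysis serves mainly to find sets whose images under the powers of a
block are pairwise disjoint.

Our observation is that disjointness is not needed. Take any $g\ge0$ with
$\|g\|=1$ and put
\[
\phi_n=g+Ug+\dots+U^{n-1}g.
\]
Then $\phi_n-U\phi_n=g-U^ng$ has norm at most $2$. On the other hand
$\|\phi_n\|\ge\sqrt n$, because overlaps between nonnegative terms can
only increase the norm of their sum. So $\phi_n/\|\phi_n\|$ is almost
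fixed by $U$, whatever the eigenvalues of $A$ may be.

The ingredients have clear antecedents. Summing along an orbit to obtain
almost invariance is the classical averaging device of ergodic theory and
amenability \cite{Fo}; see \cite{SW} for the use of amenability to
compute norms of transition operators. That $1$ is an approximate
eigenvalue of $U$ is an instance of the known fact that the spectral
radius of a positive operator on a Banach lattice lies in its approximate
point spectrum; see \cite{MP}, where generalizations of this fact are
proved by related telescoping arguments. Sums along orbits, with disjoint
terms, already appear in \cite[Lemmas 3.3 and 3.5]{IRS}, and we take the
idea of dilating the test function from \cite[Lemma 3.1]{IRS}. None of
these results is invoked below. We use only changes of variables,
Tonelli's theorem, the triangle inequality and dominated convergence.

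\begin{remark}
The normalization \eqref{lambda} is the variational one used in
\cite{IRS,IPRS}. If \eqref{evolution} is written as $u_t=-Tu$, then
$\langle Tu,u\rangle=\frac12\E(u)$. Thus, in the setting of
Theorem~\ref{thm.main}, the bottom of the spectrum of $T$ is
$\frac12\lambda_1(\rrd)$, and solutions satisfy
$\|u(\cdot,t)\|^2\le e^{-\lambda_1(\rrd)t}\|u(\cdot,0)\|^2$.
\end{remark}

In Section~\ref{Sect.energy} we rewrite the energy and, for completeness,
deduce Theorems \ref{thm.limit} and \ref{thm.lower}.
Section~\ref{Sect.main} contains the proof of Theorem~\ref{thm.main},
which needs nothing from Section~\ref{Sect.energy} except the identity
\eqref{energy}.

\section{Properties of the energy. Proofs of Theorems \ref{thm.limit}
and \ref{thm.lower}}
\label{Sect.energy}

Exchanging $x$ and $y$ shows that the two terms of \eqref{kernel}
contribute equally to $\E(u)$. In the first one we substitute $y=a(x)+z$
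for fixed $x$, and then change the order of integration. This gives
\begin{equation}\label{energy}
\E(u)=2\int_{\rrd}\psi(z)\,\big\|u-u(a(\cdot)+z)\big\|^2\,dz,
\qquad u\in L^2(\rrd),
\end{equation}
as an identity in $[0,\infty]$.

\begin{proof}[Proof of Theorem \ref{thm.limit}]
By \eqref{lambda}, $\lambda_1(R\Omega)\ge\lambda_1(\rrd)$. Conversely,
let $u\in L^2(\rrd)\setminus\{0\}$ have finite energy. The functions
$u(x)$ and $u(x)-u(a(x)+z)$ are square integrable for the measure
$\psi(z)\,dx\,dz$, hence so is $|u(x)|+|u(a(x)+z)|$. The truncations
$u_R=u\chi_{R\Omega}$ satisfy $|u_R|\le|u|$ and converge pointwise to
$u$. By dominated convergence, $\|u_R\|\to\|u\|$ and $\E(u_R)\to\E(u)$.
Therefore $\limsup_{R\to\infty}\lambda_1(R\Omega)\le\E(u)/\|u\|^2$, and
it remains to take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $\|u\|=1$. For every $z$, the quantity
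\[
\|u(a(\cdot)+z)\|^2=\int_{\rrd}u^2(y+z)\,|J_{a^{-1}}(y)|\,dy
\]
lies between $m$ and $M$. By the triangle inequality,
$\|u-u(a(\cdot)+z)\|$ is at least $1-M^{1/2}$ when $M<1$, and at least
$m^{1/2}-1$ when $m>1$. Inserting this in \eqref{energy} gives both
bounds.
\end{proof}

\section{Sharp lower and upper bounds. Proof of Theorem \ref{thm.main}}
\label{Sect.main}

From now on $a(x)=Ax$ and $c=|\det A|^{-1/2}$. A change of variables
gives
\begin{equation}\label{norm}
\|u(A\,\cdot+z)\|=c\,\|u\|
\qquad\text{for all }u\in L^2(\rrd),\ z\in\rrd.
\end{equation}
We begin with the test functions.

\begin{lemma}\label{lem.sum}
For every integer $n\ge1$ there is a continuous, compactly supported
function $\phi\not\equiv0$ such that
\[
\|\phi-\phi(A\,\cdot)\|\le\Big(|1-c|+\frac{2c}{\sqrt n}\Big)\|\phi\|.
\]
\end{lemma}

\begin{proof}
Fix a continuous, compactly supported $g\ge0$ with $\|g\|=1$, and set
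\[
g_j(x)=c^{-j}g(A^jx),\qquad \phi=g_0+g_1+\dots+g_{n-1}.
\]
By \eqref{norm}, each $g_j$ has norm one. Since the $g_j$ are
nonnegative, $\phi^2\ge g_0^2+\dots+g_{n-1}^2$, and so
$\|\phi\|\ge\sqrt n$. Since $g_j(Ax)=c\,g_{j+1}(x)$, we have
$\phi(A\,\cdot)=c\,(\phi-g_0+g_n)$. Hence
\[
\|\phi-\phi(A\,\cdot)\|=\|(1-c)\phi+c\,(g_0-g_n)\|
\le|1-c|\,\|\phi\|+2c
\le\Big(|1-c|+\frac{2c}{\sqrt n}\Big)\|\phi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textbf{Step I. The lower bound.} By \eqref{norm} and the triangle
inequality, $\|u-u(A\,\cdot+z)\|\ge|1-c|\,\|u\|$ for all $u$ and $z$.
Thus \eqref{lambda} and \eqref{energy} give, for every $R>0$,
\begin{equation}\label{lower}
\lambda_1(B_R)\ge\lambda_1(\rrd)\ge2(1-c)^2\int_{\rrd}\psi.
\end{equation}

\textbf{Step II. The upper bound.} Fix $n$, take $\phi$ from
Lemma~\ref{lem.sum}, and choose $r$ so that $\phi$ vanishes outside
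$B_r$. For $R\ge r$ put $\eps=r/R$. The function $u(x)=\phi(\eps x)$
vanishes outside $B_R$. Using \eqref{energy}, and taking $\eps x$ as the
new variable in both $\E(u)$ and $\|u\|^2$, we get
\[
\lambda_1(B_R)\le\frac{\E(u)}{\|u\|^2}
=\frac{2}{\|\phi\|^2}\int_{\rrd}\int_{\rrd}
\psi(z)\big(\phi(x)-\phi(Ax+\eps z)\big)^2\,dx\,dz.
\]
The integrand is bounded uniformly in $\eps\in(0,1]$, and it vanishes
unless $|z|\le1$ and $x\in B_r\cup A^{-1}B_{r+1}$. As $\phi$ is
continuous, dominated convergence and Lemma~\ref{lem.sum} yield
\[
\limsup_{R\to\infty}\lambda_1(B_R)
\le2\,\frac{\|\phi-\phi(A\,\cdot)\|^2}{\|\phi\|^2}\int_{\rrd}\psi
\le2\Big(|1-c|+\frac{2c}{\sqrt n}\Big)^2\int_{\rrd}\psi.
\]
The left side does not depend on $n$. Letting $n\to\infty$ and comparing
with \eqref{lower} proves both equalities in the theorem.
\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 1.1]{IPRS}. For $1\le p<\infty$,
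define $\lambda_{1,p}$ as in \eqref{lambda}, with the quotient
$\iint K(x,y)|u(x)-u(y)|^p\,dx\,dy\,/\,\|u\|_{L^p}^p$ and
$u\in L^p(\rrd)$. Use $L^p$ norms and $p$-th powers throughout, and put
$c=|\det A|^{-1/p}$. Since $\phi^p\ge g_0^p+\dots+g_{n-1}^p$,
Lemma~\ref{lem.sum} holds with $n^{1/p}$ in place of $\sqrt n$. Steps I
and II then give
\[
\lambda_{1,p}(\rrd)=\lim_{R\to\infty}\lambda_{1,p}(B_R)
=2\,\big|1-|\det A|^{-1/p}\big|^p\int_{\rrd}\psi.
\]
\end{remark}

\begin{remark}
We also recover \cite[Theorem 1.3]{IRS}, which states that if the
diffeomorphism $a$ is homogeneous of degree one, then
$\lambda_1(\rrd)\le2\|\phi-\phi\circ a\|^2\int\psi$ for every $\phi$ of
norm one supported in the unit ball. Indeed, such a map is linear,
because $a(0)=0$ and $a(x)=\lim_{t\downarrow0}a(tx)/t=Da(0)x$. The claim
therefore follows from Theorem~\ref{thm.main} and the inequality
$\|\phi-\phi\circ a\|\ge|1-c|$ of Step~I.
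\end{remark}

\begin{thebibliography}{9}

\bibitem{AMRT}
F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero,
\emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer.
Math. Soc., Providence, RI, 2010.

\bibitem{CCR}
E. Chasseigne, M. Chaves and J. D. Rossi, \emph{Asymptotic behavior for
nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006), 271--291.

\bibitem{Fo}
E. F{\o}lner, \emph{On groups with full Banach mean value}, Math. Scand.
3 (1955), 243--254.

\bibitem{GMR}
J. Garc\'ia-Meli\'an and J. D. Rossi, \emph{On the principal eigenvalue
of some nonlocal diffusion problems}, J. Differential Equations 246
(2009), 21--38.

\bibitem{IPRS}
L. I. Ignat, D. Pinasco, J. D. Rossi and A. San Antol\'in, \emph{Decay
estimates for nonlinear nonlocal diffusion problems in the whole space},
J. Anal. Math. 122 (2014), 375--401. Statement numbers refer to
arXiv:1207.2565.

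\bibitem{IR}
L. I. Ignat and J. D. Rossi, \emph{Decay estimates for nonlocal problems
via energy methods}, J. Math. Pures Appl. 92 (2009), 163--187.

\bibitem{IRS}
L. I. Ignat, J. D. Rossi and A. San Antol\'in, \emph{Lower and upper
bounds for the first eigenvalue of nonlocal diffusion problems in the
whole space}, J. Differential Equations 252 (2012), 6429--6447. Statement
numbers refer to arXiv:1111.4114.

\bibitem{MP}
V. M\"uller and A. Peperko, \emph{On the Bonsall cone spectral radius and
the approximate point spectrum}, arXiv:1612.01755.

\bibitem{SW}
L. Saloff-Coste and W. Woess, \emph{Transition operators, groups, norms,
and spectral radii}, Pacific J. Math. 180 (1997), 333--367.

\end{thebibliography}

\end{document}
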